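\documentclass[a4paper]{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}

\newcommand{\var}{\mathsf{var}}
\newcommand{\shift}{\mathsf{SHIFT}}

\title{A Simple Lower Bound for Symbolic QBF Reasoning}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
Mengel and Slivovsky proved that there are false Quantified Boolean Formulas (QBF) of size $O(n)$ whose refutations by Ordered Binary Decision Diagrams (OBDDs) have size $2^{\Omega(n)}$, for every variable order and even with semantic entailment as a rule. We give a short proof of this theorem from first principles. It needs no decision lists, communication lower bounds, or expander graphs, and instead counts the nodes of a refutation directly.

Applied to formulas built from expanders, the same count also gives an exponential lower bound when each line of a refutation may have its own variable order, a case that Mengel and Slivovsky left open.
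\end{abstract}

\section{Introduction}
Solvers for Quantified Boolean Formulas (QBF) follow several competing paradigms, and the limits of each can be studied through the proof system that describes its runs. In the \emph{symbolic} paradigm of Pan and Vardi~\cite{PanV04}, constraints are stored as OBDDs. Mengel and Slivovsky~\cite{MengelS21} modeled it by adding universal reduction to the propositional OBDD proof systems of~\cite{AtseriasKV04}. Their main theorem gives false formulas of size $O(n)$ all of whose OBDD-refutations have size $2^{\Omega(n)}$. It holds for every variable order, and even if arbitrary entailments count as single steps.

Their proof has several stages. A refutation is turned into a decision list of OBDDs, then into a decision list of rectangles, and then into a communication protocol. A theorem of Impagliazzo and Williams~\cite{ImpagliazzoW10} produces a large monochromatic rectangle from the protocol. Such a rectangle is finally ruled out by transferring the rectangle bound for the inner product function to expander graphs, by way of induced matchings. We know of no simpler proof in the later literature.

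In this paper, we prove the theorem without any of these stages and without using any outside result. In our formulas, the existential player picks a string and a shift, and the universal player wins only by replying with the shifted string. We first observe that, for each existential move, some single line of a refutation determines the reply. We then cut the variable order in the middle. By the pigeonhole principle, some shift sends a quarter of the bits across the cut in the same direction, and each of the $2^{n/4}$ settings of these bits needs an OBDD node of its own.

The ingredients have precedents. Reading the reply off the first suitable line is round-based strategy extraction~\cite{GoultiaevaGB11}. The work closest to ours is the size-cost-capacity technique of Beyersdorff, Blinkhorn, and Hinde~\cite{BeyersdorffBH19}, which compares the number of replies that are needed with the number that one line can supply. Our formulas are shifted versions of their equality formulas, which without a shift are easy for OBDDs~\cite{MengelS21}. Averaging over shifts and splicing computation paths are textbook arguments for shifted equality and for OBDD size~\cite{KushilevitzN97,Wegener00}, and permutations encoded in the formula were used against all variable orders in propositional OBDD proofs by Kraj\'{\i}\v{c}ek~\cite{Krajicek08} and Segerlind~\cite{Segerlind08}. Our contribution is to combine these ideas into a direct count of nodes, on formulas of linear size.

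Since the count treats each line separately, it can also cope with changing variable orders. Mengel and Slivovsky asked for lower bounds in this setting, and Mengel~\cite{Mengel22} later showed that the number of allowed changes induces a hierarchy. In a final section, which the main proof does not depend on, we obtain a $2^{\Omega(n)}$ lower bound with no limit on the number of changes. We are not aware of an earlier bound of this kind.

\section{Preliminaries}
\subsection{Quantified Boolean Formulas}
For a set $X$ of variables, $[X]$ denotes the set of assignments $X \rightarrow \{0,1\}$. Assignments $\alpha$ and $\beta$ of disjoint sets combine to an assignment $\alpha \cup \beta$, and $\varphi[\alpha]$ is the formula $\varphi$ with the values of $\alpha$ substituted.

A \emph{PCNF formula} consists of a quantifier prefix and a CNF formula, its \emph{matrix}. Its size $|\Phi|$ is the number of literal occurrences in the matrix. We only need formulas of the form $\Phi = \exists X \forall U \exists T.\varphi$, where the variables within each block are listed in an arbitrary order. Such a formula is false if and only if for each $\alpha \in [X]$ there is a $\beta \in [U]$ that makes $\varphi[\alpha \cup \beta]$ unsatisfiable.

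\subsection{OBDD}
Let $\pi$ be a linear order of the variables. A \emph{$\pi$-OBDD} $L$ is a directed acyclic graph with a single source and with sinks labeled $0$ or $1$. Every other node tests a variable and has one outgoing edge for each of its two values, and along each path the tested variables strictly increase in~$\pi$. An assignment $\tau$ selects a path from the source to a sink, whose label is the value $L(\tau)$. We write $|L|$ for the number of nodes and $\var(L)$ for the set of tested variables. As in~\cite{MengelS21}, OBDDs are taken to be minimized, so a constant OBDD tests no variable.

A \emph{cut} of $\pi$ is a partition $(V_1, V_2)$ of the variables in which one of the two parts, no matter which, is an initial segment of~$\pi$.

\section{OBDD Proof Systems for QBF}
We recall the strongest system of~\cite{MengelS21}. An \emph{OBDD-refutation} of a PCNF formula $\Phi$ is a sequence $L_1, \ldots, L_r$ of OBDDs over the variables of $\Phi$, called \emph{lines}, that share a variable order $\pi$ and end with the constant $0$. Each line $L_i$ must be justified in one of three ways:
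\begin{enumerate}
\item \textbf{axiom}: $L_i$ represents a clause of the matrix.
\item \textbf{entailment}: every assignment satisfying $L_1, \ldots, L_{i-1}$ satisfies $L_i$.
\item \textbf{universal reduction}: $L_i$ represents $L_j[u/c]$, the result of substituting a constant $c$ for a universal variable $u$ in an earlier line $L_j$. No variable of $L_j$ may come after $u$ in the quantifier prefix.
\end{enumerate}
The conjunction and projection rules of~\cite{MengelS21} are special cases of entailment. The \emph{size} of the refutation is $\sum_{i=1}^r |L_i|$.

\section{A Direct Lower Bound on OBDD Refutations}\label{sec:main}
This section contains the whole proof. We first show that every move of the existential player is answered by a single line. We then bound the number of moves that one line can answer, and apply the bound to a shift function.

\subsection{From Refutations to Single Lines}
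\begin{definition}
Let $g: [X] \rightarrow [U]$ be a function. A PCNF formula $\exists X \forall U \exists T.\varphi$ \emph{encodes} $g$ if, for all $\alpha \in [X]$ and $\beta \in [U]$,
\[
\varphi[\alpha \cup \beta] \text{ is unsatisfiable} \iff \beta = g(\alpha).
\]
An OBDD $L$ \emph{answers} $\alpha \in [X]$ if $\var(L) \subseteq X \cup U$ and, for all $\beta \in [U]$,
\[
L(\alpha \cup \beta) = 0 \iff \beta = g(\alpha).
\]
\end{definition}
Note that a formula that encodes a function is false. The next lemma is a one-round form of the strategy extraction in~\cite{GoultiaevaGB11,BeyersdorffBH19}.

\begin{lemma}\label{lem:answer}
Let $L_1, \ldots, L_r$ be an OBDD-refutation of a formula $\exists X \forall U \exists T.\varphi$ that encodes $g$. Then every $\alpha \in [X]$ is answered by some line.
\end{lemma}
\begin{proof}
Call a line \emph{critical} if it has no variable from $T$ and is falsified by $\alpha \cup \beta$ for some $\beta \in [U]$. The last line is critical. Let $L_i$ be the first critical line, and take any $\beta$ with $L_i(\alpha \cup \beta) = 0$. It suffices to show that $\beta = g(\alpha)$.

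Suppose not. Then $\alpha \cup \beta$ extends to a model $\tau$ of $\varphi$. Let $L_h$ be the first line that $\tau$ falsifies, so $h \le i$. This line is neither an axiom nor entailed by earlier lines, and hence represents $L_j[u/c]$ for some $j < h$. By the condition on universal reduction, $L_j$ has no variable from $T$. Moreover, $L_j$ is falsified by $\alpha \cup \beta'$, where $\beta'$ is $\beta$ with $u$ set to $c$. So $L_j$ is critical although $j < i$, a contradiction. \qed
\end{proof}

\subsection{From Single Lines to Nodes}
If moves differ only on one side of a cut and their replies differ on the other side, then an OBDD needs a separate node for each move that it answers.

\begin{lemma}\label{lem:nodes}
Let $g: [X] \rightarrow [U]$, let $(V_1, V_2)$ be a cut of $\pi$, and let $A \subseteq [X]$. Suppose that any two distinct $\alpha, \alpha' \in A$ agree on $X \cap V_2$, while $g(\alpha)$ and $g(\alpha')$ differ on some variable in $U \cap V_2$. Then a $\pi$-OBDD $L$ answers at most $|L|$ elements of $A$.
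\end{lemma}
\begin{proof}
If $L$ answers $\alpha$, then the path of $\alpha \cup g(\alpha)$ ends in the $0$-sink. Let $v(\alpha)$ be the first node on this path, possibly the sink, that does not test a variable from the initial part of the cut. The path tests only variables of one part before $v(\alpha)$, and only variables of the other part from there on.

Assume that $L$ answers distinct $\alpha, \alpha' \in A$ with $v(\alpha) = v(\alpha')$. Let $\tau \in [X \cup U]$ agree with $\alpha \cup g(\alpha)$ on $V_1$ and with $\alpha' \cup g(\alpha')$ on $V_2$. Then $\tau$ follows one of the two paths to the common node and the other one afterwards, so $L(\tau) = 0$. But by the hypothesis on $A$, we have $\tau = \alpha \cup \beta$ for some $\beta \neq g(\alpha)$, which is impossible since $L$ answers $\alpha$. Thus $v$ is injective on the answered elements of~$A$. \qed
\end{proof}

\subsection{A Shift Function with a Small Encoding}
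Let $n = 2^k$ with $k \ge 1$. We use the strings in $I = \{0,1\}^k$ as indices and write $\oplus$ for bitwise exclusive or. Let
\[
X = \{s_1, \ldots, s_k\} \cup \{x_i \mid i \in I\}, \qquad U = \{u_i \mid i \in I\}.
\]
The \emph{shift} of $\alpha \in [X]$ is the string $s = (\alpha(s_1), \ldots, \alpha(s_k))$. We define $\shift_n(\alpha) \in [U]$ to be the assignment that gives $u_{i \oplus s}$ the value $\alpha(x_i)$, for every $i \in I$.

To encode this function in linear size, we let the existential player point to a wrong bit of the reply.

\begin{lemma}\label{lem:formula}
There is a PCNF formula $\Phi_n$ of size $O(n)$ that encodes $\shift_n$.
\end{lemma}
\begin{proof}
Take new variables $p = (p_1, \ldots, p_k)$ and consider the following circuit for $x_p \oplus u_{p \oplus s}$. It computes $q = p \oplus s$ with $k$ XOR gates. It selects $x_p$ with a complete binary tree of $n-1$ if-then-else gates, whose $j$th level is controlled by $p_j$, and it selects $u_q$ with a second such tree. A last XOR gate compares the two bits.

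Let $\varphi_n$ be the Tseitin encoding of this circuit: each of the $2n+k-1$ gates gets a variable and four clauses of three literals that define its value, and a unit clause sets the output to $1$. Let $T$ consist of $p$ and the gate variables, and put $\Phi_n = \exists X \forall U \exists T.\varphi_n$. If $\alpha$ has shift $s$, then $\varphi_n[\alpha \cup \beta]$ is satisfiable exactly if $\alpha(x_i) \neq \beta(u_{i \oplus s})$ for some $i \in I$, that is, exactly if $\beta \neq \shift_n(\alpha)$. \qed
\end{proof}

\subsection{Putting the Pieces Together}
We can now prove the main theorem of~\cite{MengelS21}, with an explicit constant.

\begin{theorem}\label{thm:main}
For every $n = 2^k$ with $k \ge 1$, the PCNF formula $\Phi_n$ is false and has size $O(n)$, and each of its OBDD-refutations has size at least $2^{n/4}$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:formula}, only the lower bound remains to be shown. Let $L_1, \ldots, L_r$ be a refutation with variable order $\pi$. Cut $\pi$ so that each part contains $n/2$ of the variables $x_i$, and name the parts $V_1, V_2$ so that $V_2$ contains at least $n/2$ of the variables $u_j$. There are then at least $n^2/4$ pairs $(i,j)$ with $x_i \in V_1$ and $u_j \in V_2$. Since $i \oplus j$ takes at most $n$ values, there is an $s \in I$ for which
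\[
D = \{ i \in I \mid x_i \in V_1 \text{ and } u_{i \oplus s} \in V_2 \}
\]
has at least $n/4$ elements.

Let $A$ consist of the $2^{|D|}$ assignments of $X$ that have shift $s$ and set $x_i$ to $0$ for all $i \notin D$. Distinct elements of $A$ differ only on variables $x_i$ with $i \in D$, which lie in $V_1$. A difference on such an $x_i$ makes their images under $\shift_n$ differ on $u_{i \oplus s} \in V_2$. So by Lemma~\ref{lem:nodes}, each line $L$ answers at most $|L|$ elements of $A$. By Lemma~\ref{lem:answer}, every element of $A$ is answered, and therefore
\[
|L_1| + \cdots + |L_r| \ge |A| \ge 2^{n/4},
\]
as required. \qed
\end{proof}
For any other $n > 2$, the formula for the largest power of two below $n$ has size $O(n)$ and requires refutations of size $2^{n/8}$.

\section{A Lower Bound for Changing Variable Orders}
In a refutation \emph{with reordering}, every line may have its own variable order. The rules stay the same, so a change of order is an instance of entailment. Lemma~\ref{lem:answer} remains true, because its proof never mentions the order, and Lemma~\ref{lem:nodes} concerns only one line. However, we can no longer fix one shift that works for all lines.

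Like Mengel and Slivovsky, we therefore turn to expanders. We use the following standard fact, see~\cite{HooryLW06}: there are constants $\Delta$ and $d > 0$ and, for infinitely many $n$, an $n$-vertex graph $G_n$ of degree at most $\Delta$ in which every set $W$ of at most $n/2$ vertices is left by at least $d|W|$ edges.

\begin{theorem}\label{thm:reordering}
For infinitely many $n$, there is a false PCNF formula $\Psi_n$ of size $O(n)$ all of whose OBDD-refutations with reordering have size $2^{\Omega(n)}$.
\end{theorem}
\begin{proof}
Let $X$ have a variable $x_v$ for each vertex of $G_n$, and let $U$ have a variable $u_{vw}$ for each edge. Define $g$ by $g(\alpha)(u_{vw}) = \alpha(x_v) \oplus \alpha(x_w)$. The disjunction of $u_{vw} \oplus x_v \oplus x_w$ over all edges has a circuit of size $O(n)$. As in Lemma~\ref{lem:formula}, its Tseitin encoding yields a formula $\Psi_n$ of size $O(n)$ that encodes $g$.

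Consider a line $L$ of a refutation, and cut its order so that one part contains exactly $\lfloor n/2 \rfloor$ of the $x_v$. At least $d \lfloor n/2 \rfloor$ edges $vw$ have $x_v$ and $x_w$ in different parts. Name the parts $V_1, V_2$ so that $u_{vw} \in V_2$ for at least half of these edges. Let $D$ be the set of all $x_v \in V_1$ for which there is an edge $vw$ with $x_w, u_{vw} \in V_2$. Then $|D| \ge \delta$, where $\delta = d \lfloor n/2 \rfloor / (2\Delta)$.

Split $[X]$ into $2^{n - |D|}$ classes according to the values outside of $D$. Distinct $\alpha, \alpha'$ in one class agree on $X \cap V_2$ and differ on some $x_v \in D$. For an edge $vw$ as in the definition of $D$, they agree on $x_w$, so $g(\alpha)$ and $g(\alpha')$ differ on $u_{vw} \in V_2$. Applying Lemma~\ref{lem:nodes} to each class shows that $L$ answers at most $|L| \cdot 2^{n - \delta}$ assignments. By Lemma~\ref{lem:answer}, the lines together answer all $2^n$ assignments, so their sizes add up to at least $2^{\delta} = 2^{\Omega(n)}$. \qed
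\end{proof}

\section{Conclusion}
We have seen that the exponential lower bound for OBDD-refutations of QBF follows from two short lemmas and the pigeonhole principle, and that the same lemmas apply when the variable order changes freely.

Our argument counts different replies, and so it needs linearly many universal variables. The theorem of~\cite{MengelS21} places no limit on their number, but the formulas constructed there have only one, and the proof also gives a lower bound for decision lists computing a single Boolean function. We do not reprove these additional facts, and our method does not show whether formulas with one universal variable can be exponentially hard under unrestricted reordering. Another natural next step is to carry the count over to lines more succinct than OBDDs, such as the structured circuits that Berkholz and Micun~\cite{BerkholzM26} recently studied in propositional proofs.

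\end{document}
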